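\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\vstep}{\rightsquigarrow}
\newcommand{\B}{\mathcal{B}_P}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\Synchro}{\textsc{Synchro}}
\newcommand{\RepCov}{\textsc{Repeated Coverability}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}

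\title{Verifying Wait-Only Broadcast Protocols Backwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a broadcast network, arbitrarily many processes run one finite-state
protocol. The protocol is \emph{Wait-Only} if its sending states have no
receptions. Guillou, Sangnier and Sznajder proved that, for these protocols,
deciding whether all processes can be gathered in a given state is
Ackermann-complete. We give a short proof of their theorem. Executions are read
from end to start, so that a broadcast acts on the receivers by the subset
construction, and the simulation by a vector addition system takes one brief
lemma in each direction. The same lemmas also show that repeated coverability,
previously placed between \PSpace\ and \ExpSpace, is \PSpace-complete.
\end{abstract}

\section{Introduction}

Parameterized verification asks about the behaviour of a protocol for all
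numbers of participants at once. When anonymous processes communicate in pairs,
one can count the processes in each state and obtain a Vector Addition System
with States (VASS)~\cite{GS92}. Broadcast protocols~\cite{EN98} escape this
method. One message may move every process of a state, which amounts to
transferring a whole counter, and reachability is undecidable for VASS with
transfers (see~\cite{BR20}). Coverability for broadcast protocols remains
decidable~\cite{EFM99}, but liveness~\cite{EFM99} and
synchronization~\cite{GSS25} do not. The latter problem asks whether all
processes can be in a given state at the same time.

Guillou, Sangnier and Sznajder introduced Wait-Only protocols in~\cite{GSS23}
and studied their coverability problems in~\cite{GSS24}. In~\cite{GSS25} they
proved that synchronization is Ackermann-complete for this class. To our
knowledge, theirs is the only proof so far. Its upper bound simulates the
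network forwards. A process that starts to wait must guess where it will wake
up, and which other processes will wake up there at the same moment. To bound
these guesses, executions are first put in a normal form. The guesses are then
stored in coherent sets of summaries, and the two directions of the correctness
proof use two different relations between VASS and network configurations.

\medskip\noindent\textbf{Contributions.}
\begin{itemize}
\item \emph{Synchronization.} We reprove Ackermann-completeness, for an
arbitrary target state, in Section~\ref{sec:synchro}. We simulate the network
\emph{backwards}, and then there are no wake-up guesses and no normal form. The
simulation has two rules, and one relation serves for both soundness and
completeness. The lower bound is also shorter, because it needs neither a unique
leader nor a final test of the counters. The only external result used is the
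complexity of VASS reachability, the problem to and from which we reduce.
\item \emph{Consequences.} Two further sections, on which the main proof does
not depend, treat the other Wait-Only problems of~\cite{GSS25}. We recover
\ExpSpace-completeness when the target is an action state
(Section~\ref{sec:action}). We also improve the upper bound for repeated
coverability from \ExpSpace\ to \PSpace, which is optimal
(Section~\ref{sec:repeated}).
\end{itemize}

We keep two ideas from~\cite{GSS25}: a location of the VASS attaches sets of
states to counters, and an unfinished transfer is harmless because a process may
linger in a state without receptions. Our lower bounds simplify reductions from
that paper, which is also the source of the use of mutual reachability in
Section~\ref{sec:action}. The operator $\pre_a$ below is the classical subset
construction~\cite{RS59}, applied to the reversed automaton.

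\section{Model and Verification Problems}

The model and the problems are those of~\cite{GSS25}. We write $[i,j]$ for
$\{i,\dots,j\}$.

\subsection{Broadcast Networks}

\begin{definition}
A \emph{protocol} $P=(Q,\Sigma,\qin,T)$ has finite sets $Q$ of states and
$\Sigma$ of messages, an initial state $\qin$, and a set $T$ of
\emph{broadcasts} $(q,!!a,q')$ and \emph{receptions} $(q,?a,q')$, where
$q,q'\in Q$ and $a\in\Sigma$. An \emph{action state} is a state that no
reception leaves, and $Q_A$ is the set of action states. The protocol is
\emph{Wait-Only} if every broadcast leaves an action state.
\end{definition}

We write $p\mapsto_a p'$ if $(p,?a,p')\in T$, or if $p'=p$ and no reception of
$a$ leaves $p$. Every state has a successor for $\mapsto_a$, and
\begin{equation}\label{eq:idle}
q\mapsto_a q\qquad\text{for all } q\in Q_A \text{ and } a\in\Sigma .
\end{equation}
A \emph{configuration} is a vector $C\in Q^n$ with $n\ge1$, and $q^n$ is the
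configuration with $n$ processes, all in $q$. For $t=(q,!!a,q')\in T$, there is
a step $C\xrightarrow{t}C'$ between configurations of $Q^n$ if some process $e$,
the \emph{sender}, satisfies $C(e)=q$ and $C'(e)=q'$, while
$C(e')\mapsto_a C'(e')$ for all $e'\neq e$. We write $\to^*$ for reachability by
such steps. An \emph{execution} is a sequence of steps starting in some
$\qin^n$. We assume $\qin\in Q_A$, as otherwise a Wait-Only protocol cannot make
a first step.

\subsection{Verification Problems}

\begin{description}
\item[\Synchro.] Given $P$ and $q_f\in Q$, does $\qin^n\to^* q_f^n$ hold for
some $n\ge1$?
\item[\RepCov.] Given $P$ and a broadcast $t_f$, is there an infinite execution
in which some process takes $t_f$ infinitely often?
\end{description}
An execution has finitely many processes, so in the second problem it is enough
that $t_f$ occurs infinitely often.

\subsection{Vector Addition Systems with States}

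A VASS has finite sets $\Loc$ of locations, $\X$ of counters and
$\Delta\subseteq\Loc\times\mathbb Z^{\X}\times\Loc$ of transitions. A transition
$(\ell,u,\ell')$, with \emph{effect} $u$, allows the step
$(\ell,v)\vstep(\ell',v+u)$ whenever $v$ and $v+u$ are in $\mathbb N^{\X}$. A
\emph{run} is a sequence of steps. We identify each counter with its unit
vector, so the effect $y-x$ moves one unit from $x$ to $y$. A VASS is
\emph{unitary} if each effect is $+x$ or $-x$ for some counter $x$.

\begin{theorem}[upper bound \cite{LS19}, lower bound \cite{CO21,Ler21}]
\label{thm:vass}
Given a VASS and two locations $\ell_0,\ell_f$, deciding
$(\ell_0,\zero)\vstep^*(\ell_f,\zero)$ is Ackermann-complete.
\end{theorem}

This complexity class is closed under exponential-time reductions. In
particular, the lower bound holds for unitary VASS, since any transition can be
split into a sequence of unit ones.

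\section{Solving \Synchro\ for Wait-Only Protocols}\label{sec:synchro}

Fix a Wait-Only protocol $P$ and any state $q_f$. Each counter of our VASS
carries a \emph{label}, a set of states stored in the location. One unit of the
counter stands for a process that may be in any state of the label. To undo a
broadcast of $a$ for all receivers at once, we replace each label $A$ by
\[
\pre_a(A)=\{p\in Q\mid p\mapsto_a p'\text{ for some }p'\in A\}.
\]
The sender was in a known state $q$, so it needs a counter labelled $\{q\}$. We
free one by merging two counters with equal labels. A VASS cannot check that a
counter has been emptied, but it will not have to. We only reuse a counter whose
label contains $q$, and any units left in it are then read as processes that
stay in $q$.

\subsection{Preliminary properties}

The set of counters is $\X=(Q_A\cup\{q_f\})\times[0,|Q|]$. We call
$(q,0),\dots,(q,|Q|)$ the \emph{counters of $q$}.

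\begin{definition}
A \emph{labelling} is a map $L\colon\X\to2^Q$ such that, for every $q\in Q_A$,
the labels of the counters of $q$ all contain $q$ and are totally ordered by
inclusion.
\end{definition}

For a labelling $L$, a message $a$ and a counter $y$ of an action state $q$,
define $L[a,y]$ by
\[
L[a,y](y)=\{q\},\qquad L[a,y](z)=\pre_a(L(z))\quad\text{for }z\ne y .
\]

\begin{lemma}\label{lem:labels}
With this notation:
\begin{enumerate}
\item[(i)] $L[a,y]$ is a labelling, and $L[a,y](z)\subseteq\pre_a(L(z))$ for
every $z\in\X$, including $y$;
\item[(ii)] two distinct counters of $q$ have the same label in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The operator $\pre_a$ is monotone, and by~\eqref{eq:idle} the set
$\pre_a(A)$ contains every action state of $A$. Hence $z\mapsto\pre_a(L(z))$ is
a labelling. Replacing the label of $y$ by $\{q\}$ shrinks that label and puts
it at the bottom of its chain.

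(ii) There are $|Q|+1$ counters of $q$, and a chain of nonempty subsets of $Q$
has at most $|Q|$ members.
\end{proof}

\subsection{Building the Backward VASS}

\subsubsection{Definition of the VASS}

The locations of the VASS $\B$ are the labellings. For every labelling $L$ and
all counters $x\neq y$, it has the following transitions.
\begin{description}
\item[Merge:] $(L,\;y-x,\;L)$, if $L(x)=L(y)$.
\item[Undo of $t=(q,!!a,q')\in T$:] $(L,\;y-x,\;L[a,y])$, if $q'\in L(x)$ and
$y$ is a counter of $q$.
\end{description}

Let $\sem{L,v}$ be the set of configurations $C$ that have a \emph{witness},
that is, a map $f$ from the processes of $C$ to $\X$ such that
\[
|f^{-1}(x)|=v(x)\ \text{ for every counter }x,
\qquad
C(e)\in L(f(e))\ \text{ for every process }e .
\]
Both rules preserve the sum of the counters. A merge also preserves $\sem{L,v}$,
since a witness can reassign a process between two counters with the same label.

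Put $L_0(q,k)=\{q\}$ for every counter $(q,k)$, and $x_f=(q_f,0)$. Then
$\sem{L_0,n\,x_f}=\{q_f^n\}$.

\begin{example}
Let $T$ consist of $(\qin,!!a,p)$, $(\qin,!!b,q_f)$, $(p,?b,q_f)$ and
$(q_f,?b,\ms{err})$. The network synchronizes if $n-1$ processes send $a$ and
the last one sends $b$. Start $\B$ in $(L_0,n\,x_f)$. Undoing the broadcast of
$b$ moves one unit to $y=(\qin,0)$ and relabels $x_f$ by
$\pre_b(\{q_f\})=\{p\}$. This takes the $n-1$ receivers back to $p$ without
touching their units. Undoing the broadcasts of $a$ then moves these units to
$y$, whose label is $\{\qin\}$.
\end{example}

\subsubsection{Soundness of the construction}

\begin{lemma}\label{lem:sound}
If $(L,v)\vstep(L',v')$ by an undo of $t$ and $C'\in\sem{L',v'}$, then
$C'\xrightarrow{t}C$ for some $C\in\sem{L,v}$.
\end{lemma}
\begin{proof}
Write $t=(q,!!a,q')$, $L'=L[a,y]$ and $v'=v+y-x$, and let $f'$ be a witness for
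$C'$. As $v'(y)\ge1$, some process $e$ has $f'(e)=y$, and so $C'(e)=q$. Let $f$
agree with $f'$, except that $f(e)=x$. Put $C(e)=q'$, which lies in $L(x)$. For
$e'\ne e$, Lemma~\ref{lem:labels}(i) gives $C'(e')\in\pre_a(L(f(e')))$, so we
can choose $C(e')\in L(f(e'))$ with $C'(e')\mapsto_a C(e')$. Then
$C'\xrightarrow{t}C$, and $f$ witnesses $C\in\sem{L,v}$.
\end{proof}

\subsubsection{Completeness of the construction}

\begin{lemma}\label{lem:complete}
If $C'\xrightarrow{t}C$ and $C\in\sem{L,v}$, then some merges followed by an
undo of $t$ lead from $(L,v)$ to a pair $(L',v')$ with $C'\in\sem{L',v'}$.
\end{lemma}
\begin{proof}
Write $t=(q,!!a,q')$ and let $e$ be the sender. As $P$ is Wait-Only, $q\in Q_A$.
By Lemma~\ref{lem:labels}(ii), merges can empty some counter $y$ of $q$ into
another counter. So we may assume $v(y)=0$. Let $f$ be a witness for $C$ and put
$x=f(e)$. Then $x\ne y$ and $q'\in L(x)$, so an undo of $t$ leads to
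$(L',v')=(L[a,y],\,v+y-x)$. Reassign $e$ to $y$, whose new label is
$\{q\}=\{C'(e)\}$. Any other process $e'$ has $f(e')\neq y$ and
$C'(e')\mapsto_a C(e')\in L(f(e'))$, hence $C'(e')\in L'(f(e'))$. This gives a
witness for $C'\in\sem{L',v'}$.
\end{proof}

\begin{theorem}\label{thm:upper}
\Synchro\ for Wait-Only protocols reduces in exponential time to VASS
reachability.
\end{theorem}
\begin{proof}
By induction on the number of steps, Lemmas~\ref{lem:sound}
and~\ref{lem:complete} give, for all $n\geq1$,
\begin{equation}\label{eq:main}
\qin^n\to^*q_f^n
\iff
(L_0,n\,x_f)\vstep^*(L,v)\ \text{ for some $(L,v)$ with }\qin^n\in\sem{L,v}.
\end{equation}
Since the counters sum to $n$, the condition $\qin^n\in\sem{L,v}$ says that
$\qin\in L(x)$ whenever $v(x)>0$. It remains to choose $n$ and to check this
condition. Add to $\B$ locations $s_0$, $s_f$, and $s_L$ for each labelling $L$,
with the transitions
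\[
(s_0,+x_f,s_0),\quad (s_0,+x_f,L_0),\quad (L,\zero,s_L),\quad
(s_L,-x,s_L)\text{ if }\qin\in L(x),\quad (s_L,\zero,s_f).
\]
Then $(s_0,\zero)\vstep^*(s_f,\zero)$ if and only if the right side
of~\eqref{eq:main} holds for some $n\ge1$. There are at most $|Q|(|Q|+1)$
counters and at most $2^{|Q||\X|}$ labellings, so this VASS can be built in
exponential time.
\end{proof}

\begin{remark}
Action states were used only through~\eqref{eq:idle}. The proof therefore
applies unchanged when sending states have receptions, provided that they may
also stay in place on every message.
\end{remark}

\subsection{Lower Bound for \Synchro}\label{sec:lower}

Let $\V$ be a unitary VASS with locations $\Loc$, counters $\X$ and transitions
$\Delta$, and let $\ell_0,\ell_f\in\Loc$. The protocol $P_\V$ has states
$\Loc\uplus\X\uplus\{\qin,w,\ms{idle},\ms{err}\}$ and messages
$\Delta\uplus\{\ms{wait},\ms{go}\}$. Its transitions are
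\[
(\qin,!!\ms{wait},w),\qquad(\qin,!!\ms{go},\ell_0),\qquad(w,?\ms{go},\ms{idle}),
\]
and, for each $\delta=(\ell,u,\ell')\in\Delta$,
\[
\begin{array}{ll}
(\ms{idle},!!\delta,x)\ \text{ if }u=+x,\qquad\quad &
(x,!!\delta,\ell')\ \text{ if }u=-x,\\[2pt]
(\ell,?\delta,\ell'), &
(\ell'',?\delta,\ms{err})\ \text{ for all }\ell''\in\Loc\setminus\{\ell\}.
\end{array}
\]
This protocol is Wait-Only. As in~\cite{GSS25}, the number of processes in state
$x$ is the value of $x$. Here a process serves for one increment and one
decrement, and then joins the processes that follow the current location.

\begin{theorem}\label{thm:main}
\Synchro\ for Wait-Only protocols is Ackermann-complete.
\end{theorem}
\begin{proof}
The upper bound follows from Theorems~\ref{thm:upper} and~\ref{thm:vass}. For
the lower bound, we show that $(\ell_0,\zero)\vstep^*(\ell_f,\zero)$ in $\V$ if
and only if $P_\V$ can gather all processes in $\ell_f$.

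Take such a run, with $k$ increments. Let $k$ processes send $\ms{wait}$, and
let one more send $\ms{go}$. Then broadcast the transitions of the run in order,
each increment from $\ms{idle}$ and each decrement of $x$ from $x$. Throughout,
the number of processes in $x$ is the value of $x$, and all processes in $\Loc$
are in the current location. At the end, $\ms{idle}$ and all states $x$ are
empty, so every process is in $\ell_f$.

Conversely, take an execution that gathers all processes in $\ell_f$, and let
$\delta_1,\dots,\delta_m$ be its messages from $\Delta$, in order. Until
$\ms{go}$ is sent, all processes are in $\{\qin,w\}$. So $\ms{go}$ is sent, and
its first sender is in $\ell_0$ before any $\delta_i$ is sent. This process
hears $\delta_1,\dots,\delta_m$, avoids the sink $\ms{err}$ and ends in
$\ell_f$. Hence these transitions form a path from $\ell_0$ to $\ell_f$. The
number of processes in a state $x\in\X$ changes only when some $\delta_i$ is
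sent, and then by the effect of $\delta_i$ on $x$. This number is never
negative, and it is zero at both ends. The path is therefore a run from
$(\ell_0,\zero)$ to $(\ell_f,\zero)$.
\end{proof}

\section{\Synchro\ when the Target is an Action State}\label{sec:action}

We use two known results. First, deciding whether
$(\ell_0,\zero)\vstep^*(\ell_f,v)$ for some $v$ is \ExpSpace-hard for unitary
VASS~\cite{Lip76}. The second is Leroux's bound on mutual reachability,
transferred to VASS by the encoding of Hopcroft and Pansiot.

\begin{theorem}[{\cite[Corollary 10.6]{Ler13}, with \cite{HP79}}]
\label{thm:mutual}
Consider a VASS with at most $N\ge2$ locations, $d\ge2$ counters and effects in
$\{-1,0,1\}^d$. If two configurations with counter values at most $1$ are
reachable from each other, then they are so by runs of length at most
$N^{d^{O(d)}}$.
\end{theorem}

\begin{theorem}
\Synchro\ for Wait-Only protocols is \ExpSpace-complete when $q_f\in Q_A$.
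\end{theorem}
\begin{proof}
\emph{Upper bound.} Every counter now belongs to an action state, so
$L_0(x)\subseteq L(x)$ for all $L$ and $x$. Add to $\B$ a \emph{creation}
$(L_0,+x_f,L_0)$, \emph{deletions} $(L,-x,L)$ for $\qin\in L(x)$, and
\emph{restarts} $(L,\zero,L_0)$. We claim that the instance is positive if and
only if $(L_0,x_f)\vstep^*(L_0,\zero)$.

If $\qin^n\to^*q_f^n$, create $n-1$ units, follow the run given
by~\eqref{eq:main}, delete all units and restart.

For the converse, let $\sem{L,\zero}$ consist of the empty configuration. Call
$C$ \emph{good} if adding zero or more processes in $\qin$ to $C$ yields a
nonempty configuration from which all processes can be gathered in $q_f$. The
only member of $\sem{L_0,x_f}$ is good, and every transition preserves the
property that all members of $\sem{L,v}$ are good:
\begin{itemize}
\item a merge or a restart adds no configuration to $\sem{L,v}$;
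\item for an undo, apply Lemma~\ref{lem:sound}, the added processes staying in
$\qin$;
\item after a deletion, adding a process in $\qin$ gives back a member of the
previous set;
\item a creation adds a process in $q_f$, which ignores all messages.
\end{itemize}
So if $(L_0,\zero)$ is reached, the empty configuration is good and the instance
is positive.

Since $(L_0,\zero)\vstep(L_0,x_f)$ by a creation, Theorem~\ref{thm:mutual}
applies. It bounds the length of the required run by a double exponential in
$|Q|$. Such a run can be guessed step by step in exponential space, and Savitch's
theorem concludes.

\emph{Lower bound.} Extend $P_\V$ with a new action state $q_f$, a message
$\ms{end}$, and the transitions $(s,!!\ms{end},q_f)$ for
$s\in\X\cup\{\ms{idle}\}$, $(\ell_f,?\ms{end},q_f)$, and
$(\ell,?\ms{end},\ms{err})$ for $\ell\in\Loc\setminus\{\ell_f\}$. Given a run
from $(\ell_0,\zero)$ to some $(\ell_f,v)$, simulate it as in
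Theorem~\ref{thm:main}, with one spare process in $\ms{idle}$. Then let every
process in $\X\cup\{\ms{idle}\}$ send $\ms{end}$. This gathers everyone in
$q_f$. Conversely, if everyone reaches $q_f$, the first sender of $\ms{go}$ must
be in $\ell_f$ when $\ms{end}$ is first sent. As before, the messages from
$\Delta$ sent until then form a run from $(\ell_0,\zero)$ to some $(\ell_f,v)$.
\end{proof}

\section{Solving \RepCov\ for Wait-Only Protocols}\label{sec:repeated}

\paragraph{Upper bound.}
A state is \emph{coverable} if some execution puts a process in it. For
Wait-Only protocols this is decidable in polynomial time~\cite{GSS24}. Removing
the other states changes no execution, because a transition into such a state is
never enabled. So we assume that all states are coverable, and we answer no if
$t_f$ has been removed. We build $\B$ with $q_f=\qin$, so that every counter
belongs to an action state. A \emph{null cycle} is a closed path in the graph of
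$\B$ whose effects sum to $\zero$.

\begin{lemma}\label{lem:cycle}
Some execution uses $t_f$ infinitely often if and only if some null cycle
contains an undo of $t_f$.
\end{lemma}
\begin{proof}
Such an execution stays in a finite set $Q^n$, so it contains a cycle from some
$C$ to $C$ that uses $t_f$. Label every counter by $Q$ and take any $v$ of sum
$n$, so that $C\in\sem{L,v}$ for this labelling $L$. Undo the cycle again and
again with Lemma~\ref{lem:complete}. The resulting run of $\B$ has infinitely
many undos of $t_f$, and its counters always sum to $n$. Two of these undos
start from the same configuration of $\B$, which gives the null cycle.

Conversely, take such a null cycle, of length $m$ and starting in $L$, and put
$v(x)=m$ for all $x$. The cycle is then a run from $(L,v)$ to itself. By
Lemma~\ref{lem:sound}, every member of $\sem{L,v}$ reaches a member of
$\sem{L,v}$ by steps that include $t_f$, and this can be iterated forever. One
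member is the configuration $C$ that puts, for each counter $(q,k)$, $m$
processes in the action state $q$.

Extra processes never block a step, so it suffices to reach a configuration
containing $C$. This is the copypaste argument of~\cite{GSS24}. For each process
$e$ of $C$, take a separate group of processes with an execution covering
$C(e)$, and run these executions one after another. By~\eqref{eq:idle}, the
groups that have not started stay in $\qin$, and a process that has covered
$C(e)$ stays there.
\end{proof}

The next bound is of a standard kind; compare the bounds on Kirchhoff functions
in~\cite{Ler13}.

\begin{lemma}\label{lem:short}
Let $\B$ have $N$ locations, $E$ transitions and $d$ counters. For every null
cycle $\pi$ there is a null cycle that uses the same set of transitions and has
length at most $EN(d+1)(dN)^d$.
\end{lemma}
\begin{proof}
Decompose $\pi$ into simple cycles. Their effects $u_1,\dots,u_r\in[-N,N]^d$ sum
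to $\zero$. For each $i$, Carath\'eodory's theorem writes $-u_i$ as a
nonnegative combination of at most $d$ linearly independent vectors $u_j$. By
Cramer's rule, we get a relation $\lambda u_i+\sum_j\lambda_ju_j=\zero$ with at
most $d+1$ terms, whose coefficients are natural numbers at most $(dN)^d$, and
with $\lambda\ge1$. For each distinct transition of $\pi$, take the relation of
one simple cycle containing it. Adding these relations gives a multiset of at
most $E(d+1)(dN)^d$ simple cycles, of total effect $\zero$, that use exactly the
transitions of $\pi$. Their union is a connected and balanced multigraph, so an
Euler tour is the required null cycle.
\end{proof}

\paragraph{Lower bound.}
As in~\cite{GSS25}, we reduce from the \PSpace-complete problem of deciding
whether complete deterministic finite automata
$\mathcal A_1,\dots,\mathcal A_r$ over an alphabet $\Gamma$ accept a common
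word~\cite{Koz77}. The protocol has the states of the automata, and the states
$\qin,\ms{err},c_0,\dots,c_r$. Its messages are
$\Gamma\uplus[1,r]\uplus\{\#,\$\}$.
\begin{itemize}
\item Only $\qin$ broadcasts. It loops on each message of $\Gamma\cup\{\$\}$,
goes to the initial state of $\mathcal A_i$ by sending $i$, and has the
transition $t_f=(\qin,!!\#,c_0)$.
\item The transitions of the automata become receptions. On receiving $\$$,
their accepting states go to $\qin$ and their other states go to $\ms{err}$.
\item For $i\in[1,r]$, the state $c_{i-1}$ goes to $c_i$ on receiving $i$, and
to $\ms{err}$ on any other message. The state $c_r$ goes to $\qin$ on receiving
$\$$.
\end{itemize}

\begin{theorem}
\RepCov\ for Wait-Only protocols is \PSpace-complete.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cycle} and~\ref{lem:short}, it suffices to guess a null cycle
of at most exponential length that contains an undo of $t_f$. We store its first
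and current labellings, its length and effect so far in binary, and whether such
an undo has occurred. This takes polynomial space, and Savitch's theorem gives
membership.

For hardness, consider the Wait-Only protocol above. If all automata accept a
word $\sigma$, then $r+2$ processes can send $\#\,1\cdots r\,\sigma\,\$$, all
return to $\qin$, and repeat. Conversely, suppose that a process $e$ takes $t_f$
infinitely often. Since $\ms{err}$ is a sink, from some point on no process
enters it. After that point, let $e$ take $t_f$. As $e$ returns to $\qin$, the
next $r$ messages are $1,\dots,r$, and $\$$ is sent later. Let $\sigma$ be the
word formed by the messages of $\Gamma$ sent before the first such $\$$ and
after these $r$ messages. The sender of $i$ runs $\mathcal A_i$ on $\sigma$ and
survives this $\$$. So every $\mathcal A_i$ accepts $\sigma$.
\end{proof}

\begin{thebibliography}{99}\small
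\bibitem{BR20} M.~Blondin and M.~Raskin. The complexity of reachability in
affine vector addition systems with states. In \emph{LICS}, 2020.
arXiv:1909.02579.
\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector
addition systems is Ackermann-complete. In \emph{FOCS}, 2021.
\bibitem{EN98} E.~A. Emerson and K.~S. Namjoshi. On model checking for
non-deterministic infinite-state systems. In \emph{LICS}, 1998.
\bibitem{EFM99} J.~Esparza, A.~Finkel and R.~Mayr. On the verification of
broadcast protocols. In \emph{LICS}, 1999.
\bibitem{GS92} S.~M. German and A.~P. Sistla. Reasoning about systems with many
processes. \emph{Journal of the ACM}, 39(3), 1992.
\bibitem{GSS23} L.~Guillou, A.~Sangnier and N.~Sznajder. Safety analysis of
parameterised networks with non-blocking rendez-vous. In \emph{CONCUR}, 2023.
\bibitem{GSS24} L.~Guillou, A.~Sangnier and N.~Sznajder. Safety verification of
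Wait-Only non-blocking broadcast protocols. In \emph{Petri Nets}, 2024. Extended
version: arXiv:2403.18591.
\bibitem{GSS25} L.~Guillou, A.~Sangnier and N.~Sznajder. Wait-Only broadcast
protocols are easier to verify. In \emph{MFCS}, LIPIcs 345, 53:1--53:17, 2025.
arXiv:2506.22144.
\bibitem{HP79} J.~Hopcroft and J.-J. Pansiot. On the reachability problem for
5-dimensional vector addition systems. \emph{Theoretical Computer Science}, 8,
1979.
\bibitem{Koz77} D.~Kozen. Lower bounds for natural proof systems. In
\emph{FOCS}, 1977.
\bibitem{Ler13} J.~Leroux. Vector addition system reversible reachability
problem. \emph{Logical Methods in Computer Science}, 9(1:5), 2013.
\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not
primitive recursive. In \emph{FOCS}, 2021.
\bibitem{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems
is primitive-recursive in fixed dimension. In \emph{LICS}, 2019.
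\bibitem{Lip76} R.~J. Lipton. The reachability problem requires exponential
space. Technical report, Yale University, 1976.
\bibitem{RS59} M.~O. Rabin and D.~Scott. Finite automata and their decision
problems. \emph{IBM Journal of Research and Development}, 3(2), 1959.
\end{thebibliography}

\end{document}
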